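\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rob}{rob}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\title{The Price of Commitment in Recoverable Robust Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
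In recoverable robust optimization with \emph{commitment}, a solution is fixed, up to $k$ elements fail, and up to $\ell$ elements may then be added, but no surviving element may be removed. This model is known to be harmless for matroids if $k\le\ell$, and NP-hard already for bipartite matching.
We show that commitment is almost free for weighted matroid intersection and weighted linear matroid parity, and thus for matching in general graphs. In polynomial time we compute one first-stage solution that, in \emph{every} scenario, can be augmented to a $1-7k/\ell$ fraction of the optimum that is achievable when the failures are known in advance.
The rate $k/\ell$ is best possible, both information-theoretically and, unless $\mathrm{P}=\mathrm{NP}$, as an approximation guarantee. For constant $k$ we give an approximation scheme.
We also determine where the phenomenon ends. A minor-closed class of independence systems admits near-optimal recovery with bounded recourse if and only if it is $p$-extendible for some $p$. However, three matroids require superlinear recourse, and $2$-extendible systems require recourse $2^{\Theta(k)}$.
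Finally, robust interval scheduling is NP-hard for all fixed $k\ge2$ and $\ell\ge1$.
\end{abstract}

\section{Introduction}

Robust optimization seeks decisions that remain good when the data change. A decision that is fixed once and for all tends to be very conservative, so two-stage models allow a correction after the scenario is known. In \emph{recoverable robust optimization}, introduced by Liebchen, L\"ubbecke, M\"ohring and Stiller~\cite{LLMS}, this correction is typically limited by its size.

In many applications, size is not the only restriction. An accepted booking or an announced assignment cannot be withdrawn because some other customer has canceled. Hommelsheim, Megow, Muluk and Peis~\cite{HMMP} captured this by a model in which the recourse may only add elements. They proved that for matroids a nominal optimum is also a robust optimum, provided that each failure may be answered by one addition. They also proved that no other independence system has this property, and that the robust bipartite matching problem is NP-hard for a single failure and a single addition. They left open how the picture develops for general budgets. The basic question is whether commitment is compatible with good solutions outside of matroids, and how much recourse this takes. We answer this question.

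\paragraph{Recoverable Robust Optimization with Commitment.}
Let $E$ be a finite set, $\cF\subseteq2^E$ a non-empty downward-closed family of \emph{solutions}, $w\colon E\to\mathbb{R}_{\ge0}$ a weight function, and $k,\ell\ge1$ integers. If we choose $S\in\cF$ in the first stage and the set $F\subseteq E$ is deleted, we obtain
\[
\val(S,F)=\max\{w((S\setminus F)\cup R)\mid R\subseteq E\setminus F,\ |R|\le\ell,\ (S\setminus F)\cup R\in\cF\}.
\]
The $(k,\ell)$-robust counterpart of~\cite{HMMP} is the problem
\[
\OPT=\max_{S\in\cF}\ \rob(S),\qquad\text{where}\quad \rob(S)=\min_{|F|\le k}\val(S,F).
\]

\paragraph{The Price of Commitment.}
We compare with a stronger benchmark than $\OPT$. Let $\opt(F)$ be the maximum weight of a solution that avoids $F$. We call $S$ \emph{$\alpha$-competitive} if
\[
\val(S,F)\ge\alpha\cdot\opt(F)\qquad\text{for all }F\subseteq E\text{ with }|F|\le k.
\]
The \emph{price of commitment} of a class of systems is the infimum of all $\rho\ge1$ such that every weighted system in the class has a $(1/\rho)$-competitive solution. We write $\mu=\min_{|F|\le k}\opt(F)$ for the interdiction value. Since $\mu\ge\OPT$, an $\alpha$-competitive solution is an $\alpha$-approximation of the robust counterpart. It is also an $\alpha$-approximation for the worst case over any smaller family of scenarios, and for the expected value under any distribution on the scenarios.

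As an example, take a graph with $t$ edges $uv_i$ of weight $t$ and $t$ edges $v_iz_i$ of weight $1$, where $t\gg\ell>k$. A maximum-weight matching consists of one heavy edge and $t-1$ light edges. If the heavy edge fails, half of the weight is lost, because the light edges block all other heavy edges. Leaving the heavy edge out of the first stage does not help. If instead we commit to only $t-k-1$ light edges, then we end within one unit of $\opt(F)$ in every scenario. Thus we have to keep room for backups. In general, backups compete with each other, and they are needed at the ends of alternating paths that depend on the scenario. It is not clear that room for $O(k)$ of them can be enough, and for three matroids it is not.

\subsection{Our Contribution}

Table~\ref{tab:results} gives an overview. All definitions are given in the respective sections.

\begin{table}[ht]
\centering
\begin{tabular}{l|l}
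\toprule
Class of systems & Recourse $\ell$ for $(1-\eps)$-competitiveness\\
\midrule
Matroids \cite{HMMP} & at most $k$, even for $\eps=0$\\
Matching, matroid intersection, linear matroid parity & $\Theta(k/\eps)$, in polynomial time\\
Intersection of three matroids & at least $k^{1+\Omega(1/\log\log k)}$\\
$p$-extendible systems, for fixed $p\ge2$ & $2^{\Theta(k)}$\\
Minor-closed classes that are $p$-extendible for no $p$ & no bound exists\\
\bottomrule
\end{tabular}
\caption{Our results (rows two to five), for small $\eps>0$. In rows three and four, $\eps\le1/6$ is fixed and the lower bounds hold for infinitely many $k$.}
\label{tab:results}
\end{table}

\paragraph{Robust Matroid Intersection and Linear Matroid Parity.}
Our main result is a polynomial-time algorithm that computes a $(1-7k/\ell)$-competitive solution for weighted matroid intersection and for weighted linear matroid parity (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). This covers matchings and $b$-matchings in general graphs, branchings, and colorful forests. The guarantee does not depend on the size of the instance or on the weights, and $k$ and $\ell$ are part of the input. It holds even if the adversary lowers $k$ weights by arbitrary amounts instead of deleting $k$ elements. To our knowledge, no approximation guarantee was known in this model even for bipartite matching. For constant $k$ and arbitrary $\ell$, we obtain a polynomial-time approximation scheme (Theorem~\ref{thm:ptas}).

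\paragraph{Robust Bipartite Matching.}
The dependence on $k/\ell$ is optimal already for unweighted bipartite matching. The price of commitment is $1+\Theta(k/\ell)$ for all $k$ and $\ell$ (Proposition~\ref{prop:price}). Moreover, for every fixed integer ratio $\ell/k$ it is NP-hard to approximate $\OPT$ within $1-ck/\ell$, where $c>0$ is an absolute constant (Theorem~\ref{thm:hard}).

\paragraph{Extendible Systems.}
We prove an asymptotic counterpart of the characterization of matroids in~\cite{HMMP}. For a minor-closed class, the price of commitment tends to $1$ as $\ell$ grows if the class is $p$-extendible for some $p$, and otherwise it is infinite for all $k$ and $\ell$ (Theorem~\ref{thm:dichotomy}). Our general bound on the recourse is exponential in $k$. This is necessary for $p=2$, and a linear bound fails for three matroids (Theorem~\ref{thm:lower}).

\paragraph{Robust Interval Scheduling.}
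Interval scheduling is not $p$-extendible for any $p$, but its robust counterpart is solvable in polynomial time for $k=1$ and constant $\ell$~\cite{HMMP}. The complexity for larger $k$ was posed as an open problem there. We show NP-hardness for all fixed $k\ge2$ and $\ell\ge1$ (Theorem~\ref{thm:interval}).

\subsection{Further Related Work}

M\"unch, Raach and de Vries~\cite{MRV} study the commitment model for submodular functions under a cardinality constraint. Among other results, they show that the greedy algorithm is optimal for $M^\natural$-concave functions. Without commitment, recoverable robust problems with interval costs are tractable for matroids~\cite{LPT} and hard for the assignment problem~\cite{FHLW}. Scenarios in which at most $k$ weights deviate go back to Bertsimas and Sim~\cite{BS}. Computing $\mu$ is NP-hard for bipartite matching~\cite{Zen}; our algorithm does not need this value.

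Fafianie, Kratsch and Quyen~\cite{FKQ} fix a part of a minimum-weight basis before some weights are known. In their setting, the set of uncertain elements is given in advance. A complementary line of work discards elements instead of fixing them. It includes deletion-robust summaries for matroids~\cite{DFLNZ}, sparsifiers for matroid intersection~\cite{HS}, and fault-tolerant subgraphs for matching. For the latter, Assadi and Bernstein~\cite{AB} showed that subgraphs of linear size achieve the factor $3/2$ and no better factor. We avoid this barrier because we need to bound only the \emph{rank} of what is left for the second stage, and not its size. The barrier returns for three matroids, where we adapt the lower bound construction of~\cite{GKK,AB}.

Several of our tools have precedents. The backups are chosen with convex costs, as in semi-matchings~\cite{HLLT} and in the spirit of the matching skeletons of~\cite{GKK}. Lemma~\ref{lem:statics} is a form of the law of aggregate demand~\cite{HM}. Our use of Pfaffians follows Lov\'asz~\cite{Lov}, and Lemma~\ref{lem:pfaffian} plays the role that the multiple exchange property plays for valuated matroids~\cite{Mur}. We include proofs of these two lemmas without claiming that they are new. Sections~\ref{sec:ptas} and~\ref{sec:extendible} use the idea of representative families~\cite{Mon}.

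\section{Preliminaries}

We write $Y+e$ for $Y\cup\{e\}$ and $Y-e$ for $Y\setminus\{e\}$. For matroids we refer to~\cite{Sch}. The closure operator is denoted by $\cl$. The \emph{nullity} of a set is its size minus its rank. A set is \emph{independent over} $Z$ if it is independent after contracting $Z$. We use two standard facts. First, if $I_1$ and $I_2$ are subsets of one independent set, then $\cl(I_1)\cap\cl(I_2)=\cl(I_1\cap I_2)$. Second, if $I$ is a maximum-weight independent set, then its elements have non-negative weight, and every $e\notin I$ of positive weight is spanned by the elements of $I$ that are at least as heavy as $e$.

We also use the \emph{weight splitting theorem}~\cite{Fra}; see~\cite[Chapter~41]{Sch}. If $I$ is a common independent set of two matroids of maximum weight for a real function $c$, then $c=c_1+c_2$ for two functions such that $I$ is a $c_i$-maximum independent set of the $i$-th matroid, $i=1,2$.

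A \emph{parity instance} consists of a matroid $\cM$ on a set $V$ of \emph{points}, a partition $E$ of $V$ into \emph{pairs}, and weights on the pairs. For $Y\subseteq E$, let $V(Y)$ be the union of the pairs in $Y$. The set $Y$ is a solution if $V(Y)$ is independent. We consider two types of instances.
\begin{itemize}
\item \emph{Intersection type:} $\cM$ is the direct sum of two matroids $\cM_1$ and $\cM_2$, given by independence oracles, and every pair has one point in each of them. This is matroid intersection.
\item \emph{Linear type:} the points are vectors over a fixed finite field or over the rationals. Matching is the case in which an edge $uv$ is the pair of unit vectors of $u$ and $v$.
\end{itemize}
In both cases a maximum-weight solution can be computed in polynomial time~\cite{Fra,IK}. Both types are closed under deleting pairs, contracting points, and adding parallel copies of pairs.

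\section{Robust Matroid Intersection and Linear Matroid Parity}

In this section we consider the following problem.

\medskip
\noindent\textsc{$(k,\ell)$-Robust Matroid Parity}\\[2pt]
\begin{tabularx}{\linewidth}{|l X}
\textbf{Given:} & A parity instance of intersection type or of linear type, and integers $k,\ell\ge1$.\\
\textbf{Task:} & Find a solution $S$ that maximizes $\rob(S)$.
\end{tabularx}
\medskip

We allow a more powerful adversary. A \emph{scenario} is a weight function $w'$ with $0\le w'\le w$ that differs from $w$ on at most $k$ pairs. Let $\nu(w')$ be the maximum $w'$-weight of a solution, and note that $\nu(w')\ge\mu$.

\begin{theorem}\label{thm:main}
Let $\ell>k$. For a parity instance of intersection type or of linear type, one can compute in polynomial time a solution $S$ with the following property. For every scenario $w'$, one can compute in polynomial time a set $R$ with $|R|\le\ell$ such that $S\cup R$ is a solution and
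\[
w'(S\cup R)\ \ge\ \nu(w')-\frac{6k}{\ell-k}\cdot\mu .
\]
\end{theorem}

\begin{corollary}\label{cor:main}
For both types, one can compute in polynomial time a solution that is $(1-7k/\ell)$-competitive if $\ell\ge7k$. For all $k,\ell\ge1$, the price of commitment is at most $1+26k/\ell$.
\end{corollary}

\begin{proof}
Given $F$, let $w'$ be zero on $F$ and equal to $w$ elsewhere. Then $(S\cup R)\setminus F$ is a valid second-stage solution, and $\nu(w')=\opt(F)\ge\mu$. Hence $S$ is $\frac{\ell-7k}{\ell-k}$-competitive. This ratio is at least $1-7k/\ell$ for $\ell\ge7k$, and at least $\ell/(\ell+26k)$ for $\ell\ge13k$. If $\ell<13k$, we apply the theorem with recourse $13k$, which gives the ratio $1/2$, and add only the $\ell$ heaviest pairs of the recourse. This gives the ratio $\ell/(26k)$.
\end{proof}

\subsection{Algorithm Outline and Proof Roadmap}

We delete all pairs whose two points are dependent, and we compute a maximum-weight solution $M$. We may assume that \emph{$V(M)$ is a basis of $\cM$}. Otherwise, we extend $V(M)$ to a basis. For each added point we create a pair of weight zero, consisting of a parallel copy of this point and a new coloop, and we put this pair into $M$. This preserves the type of the instance and all optimal values. The new pairs are dropped from $S$ and $R$ at the end.

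The algorithm uses a threshold $\theta>0$, which is chosen in Section~\ref{sec:repair}. We split $M$ into its \emph{heavy} part $H=\{e\in M\mid w(e)>\theta/2\}$ and its \emph{light} part $L=M\setminus H$. The first-stage solution will be a subset of $L$. The proof has three steps.

First, we show that failures act locally (Section~\ref{sec:local}). In every scenario, the new optimal value is attained by a solution $N$ together with \emph{all} of $L$, up to $2k$ dependencies between them. We cannot resolve these dependencies by dropping pairs of $N$, as these may be very heavy.

Second, we compute a set $K$ of \emph{backups} by one weighted matroid intersection (Section~\ref{sec:backups}). Each further backup for the same purpose costs $\theta$ more than the previous one. As a result, a position of value $y$ receives about $y/\theta$ backups. So there are few backups in total, and the adversary needs one failure for each $\theta$ units of damage. We commit to all light pairs except at most $|K|$, which make room for the backups.

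Third, we resolve each dependency by a chain of exchanges with backups (Section~\ref{sec:repair}). Dual prices guarantee that nothing is lost along a chain, however long it is.

\subsection{Failures Act Locally}\label{sec:local}

\begin{lemma}\label{lem:local}
Consider a parity instance of either type and a maximum-weight solution $M=H\,\dot\cup\,L$ such that $V(M)$ is a basis. For every $F\subseteq E\setminus L$, there is a solution $N\subseteq E\setminus(F\cup L)$ such that $w(N)+w(L)\ge\opt(F)$ and $V(N\cup L)$ has nullity at most $2|F\cap H|$.
\end{lemma}

This is the only step in which the two types need substantially different arguments. For the intersection type we use the following lemma.

\begin{lemma}\label{lem:statics}
Let $u$ and $v$ be real weight functions on a matroid, and let $U$ be a set such that $v\ge u$ on $U$ and $v\le u$ outside $U$. If $I$ is the unique $u$-maximum independent set and $J$ is a $v$-maximum independent set, then $|J\cap U|\ge|I\cap U|$ and $|J\setminus U|\le|I\setminus U|$.
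\end{lemma}

\begin{proof}
Suppose that the weight of one element $e$ is changed, that $J$ is optimal before the change, and that $J'$ is optimal after it. Then $J$ stays optimal, except possibly in two cases.

In the first case, $e\in J\setminus J'$ is lowered. There is an element $g\in J'\setminus J$, possibly void, such that $J-e+g$ and $J'+e-g$ are independent. Indeed, if $J'+e$ is dependent, take $g\ne e$ on its circuit and outside $\cl(J-e)$. Under the old weights, $J'+e-g$ is no heavier than $J$, so $J-e+g$ is at least as heavy as $J'$ and is a new optimum. In the second case, $e\in J'\setminus J$ is raised. In the same way we find independent sets $J'-e+g$ and $J+e-g$. The former is no heavier than $J$, so the latter is a new optimum.

Now transform $v$ into $u$ one element at a time, and update $J$ as above. We only lower elements in $U$ and raise elements outside $U$. Hence $|J\cap U|$ never increases and $|J\setminus U|$ never decreases. At the end we have $J=I$.
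\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local} for the intersection type]
We view $\cM_1$ and $\cM_2$ as matroids on $E$. Let $w=w_1+w_2$ be a weight splitting for $M$; then $w_i\ge0$ on $M$. For a small $\delta>0$, let $u_i=w_i+\delta$ on $M$ and $u_i=w_i-\delta$ elsewhere. Then $M$ is the unique $u_i$-maximum independent set of $\cM_i$.

Let $E_0=E\setminus(F\cup L)$. Consider all triples $(N,L_1,L_2)$ with $N\subseteq E_0$ and $L_1,L_2\subseteq L$ such that $N\cup L_i$ is independent in $\cM_i$ for $i=1,2$. Choose one that maximizes $u_1(N\cup L_1)+u_2(N\cup L_2)$. If $\delta$ is small enough, it also maximizes $w_1(N\cup L_1)+w_2(N\cup L_2)$. Every solution avoiding $F$ gives a triple with $L_1=L_2$. Since $w_i\ge0$ on $L$, we get $w(N)+w(L)\ge\opt(F)$.

The triples are the common independent sets of two matroids on $E_0\cup L^1\cup L^2$, where $L^1$ and $L^2$ are disjoint copies of $L$. In the $i$-th matroid, $L^i$ plays the role of $L$ and the other copy consists of coloops. The weights are $u_1+u_2$ on $E_0$ and $u_i$ on $L^i$. Take a weight splitting $v_1+v_2$ for our triple. On $L^1$, the function $v_2$ is non-negative on the chosen elements and non-positive on the others, since they are coloops. So we can move this part of $v_2$ to $v_1$ without destroying optimality, and we do the same for $L^2$. Finally, set $v_i(f)=\min\{0,u_i(f)\}$ for $f\in F$. We obtain functions $v_1,v_2$ on $E$ such that $N\cup L_i$ is a $v_i$-maximum independent set of $\cM_i$ and
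\[
v_1+v_2=u_1+u_2\ \text{ on }E_0,\qquad v_i=u_i\ \text{ on }L,\qquad v_i\le u_i\ \text{ on }F.
\]
Let $U=\{e\in E_0\mid v_1(e)>u_1(e)\}$. We apply Lemma~\ref{lem:statics} to $\cM_1$ with the set $U\cup L$, and to $\cM_2$ with the set $E\setminus(U\cup F)$. This gives
\[
|N\cap U|+|L_1|\ge|H\cap U|+|L|\qquad\text{and}\qquad|N\cap U|\le|H\cap U|+|H\cap F|.
\]
Hence $|L\setminus L_1|\le|H\cap F|$, and by symmetry $|L\setminus L_2|\le|H\cap F|$. Thus $V(N\cup L)$ becomes independent after removing at most $2|H\cap F|$ points.
\end{proof}

For the linear type we use Pfaffians of alternating matrices. We write $B[W]$ for the principal submatrix of $B$ on $W$, and the empty matrix has Pfaffian $1$.

\begin{lemma}\label{lem:pfaffian}
Let $B$ be an alternating matrix indexed by $P\,\dot\cup\,Q$, where $|P|$ and $|Q|$ are even. There are integers $c_W$ such that
\[
\Pf B=\sum_{W}c_W\cdot\Pf B[P\cup W]\cdot\Pf B[Q\setminus W],
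\]
where $W$ ranges over the subsets of $Q$ of even size at most $|P|$.
\end{lemma}

\begin{proof}
The Pfaffian is a sum of signed terms, one for each perfect matching of $P\cup Q$. Let $t_j$ be the sum of the terms whose matching has exactly $2j$ edges between $P$ and $Q$. Then $\Pf B=t_0+\dots+t_m$ with $2m=\min\{|P|,|Q|\}$. For $W\subseteq Q$ of even size, the terms whose matching has no edge between $P\cup W$ and $Q\setminus W$ sum to $\pm\Pf B[P\cup W]\Pf B[Q\setminus W]$. Let $s_i$ be the total of these sums over all $W$ of size $2i$. A matching with $2j$ edges between $P$ and $Q$ is counted for $W$ exactly if $W$ consists of the $2j$ ends of these edges in $Q$ and of $i-j$ of the $|Q|/2-j$ edges inside $Q$. Therefore
\[
s_i=\sum_{j\le i}\binom{|Q|/2-j}{i-j}\,t_j\qquad(0\le i\le m).
\]
This system is triangular with ones on the diagonal. So each $t_j$ is an integer combination of $s_0,\dots,s_m$.
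\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local} for the linear type]
Let $N^\star$ be a solution of weight $\opt(F)$ that avoids $F$. We may assume that $N^\star\cap L=\emptyset$. Otherwise we contract $V(N^\star\cap L)$ and remove these pairs from $M$ and $N^\star$. This preserves the hypotheses, and a set $N$ for the smaller instance also works for the original one.

We choose coordinates in which $V(M)$ is the set of unit vectors. Extend $V(N^\star)$ to a basis, and group the new vectors into a set $D$ of auxiliary pairs of weight zero. Let $G=(H\setminus F)\cup N^\star\cup D$. With an indeterminate $x_e$ for each pair $e=\{a_e,b_e\}\in G$, define the alternating matrix
\[
\Omega=\sum_{e\in G}x_e\,(a_eb_e^{\top}-b_ea_e^{\top}),
\]
indexed by $V(M)$. For $T'\subseteq V(M)$ of even size, $\Pf\Omega[T']$ is the sum, over all $Y\subseteq G$ with $2|Y|=|T'|$, of $\prod_{e\in Y}x_e$ times the determinant of $V(Y)$ restricted to the coordinates $T'$~\cite{Lov}. Hence the monomial of $Y$ appears in $\Pf\Omega[T']$ if and only if $V(Y)$ and the unit vectors in $V(M)\setminus T'$ together form a basis.

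Give $x_e$ the degree $w(e)$, and let the degree of a polynomial be the largest degree of its monomials. Degrees add under multiplication. Put $T=V(H\setminus F)$, $P=V(H\cap F)$ and $Q=V(L)$. Then $\Pf\Omega$ has degree at least $w(N^\star)$, and $\Pf\Omega[T]$ is non-zero and has degree at least $w(H\setminus F)$. The Schur complement $B$ of $\Omega[T]$ in $\Omega$ is an alternating matrix on $P\cup Q$ with $\Pf B[W]=\pm\Pf\Omega[T\cup W]/\Pf\Omega[T]$ for all even sets $W$. By Lemma~\ref{lem:pfaffian},
\[
\Pf\Omega\cdot\Pf\Omega[T]=\sum_{W\subseteq Q,\ |W|\le|P|}\pm c_W\cdot\Pf\Omega[T\cup P\cup W]\cdot\Pf\Omega[T\cup(Q\setminus W)].
\]
Some summand has at least the degree of the left-hand side. So there are $W\subseteq Q$ with $|W|\le|P|$ and $Y_1,Y_2\subseteq G$ such that $V(Y_1)\,\dot\cup\,(Q\setminus W)$ and $V(Y_2)\,\dot\cup\,P\,\dot\cup\,W$ are bases and
\[
w(Y_1)+w(Y_2)\ge w(N^\star)+w(H\setminus F).
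\]
The set $(Y_2\setminus D)\cup(H\cap F)$ is a solution. By the optimality of $M$, we have $w(Y_2)\le w(H\setminus F)+w(L)$. Thus $N=Y_1\setminus D$ satisfies $w(N)+w(L)\ge w(N^\star)$, and the nullity of $V(N\cup L)$ is at most $|W|\le2|H\cap F|$.
\end{proof}

\subsection{Backups and the First-Stage Solution}\label{sec:backups}

Let $A=\cl(V(H))$. We may assume that
\begin{equation}\label{eq:cover}
\text{every pair $e$ with $w(e)>\theta$ has a point in $A$.}
\end{equation}
This is clear for $e\in M$, so let $e\notin M$. If $V(H+e)$ were independent, we could extend it by all but two points of $V(L)$. Then $e$ could replace at most two light pairs, contradicting the optimality of $M$. So $V(H+e)$ is dependent. For the intersection type, this means that a point of $e$ lies in $A$. For the linear type, the plane spanned by $e$ contains a non-zero vector in the span of $V(H)$. We replace the two vectors of $e$ by a basis of this plane that contains such a vector. This does not change the set of solutions.

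\paragraph{Defining backups.}
Let $X$ be the set of pairs with exactly one point in $A$, and note that $X\cap M=\emptyset$. For $e\in X$, we call this point $e^\inn$ and the other point $e^\out$, and we extend this notation to sets. We choose disjoint \emph{layers} $K_1,\dots,K_{k+1}\subseteq X$, with union $K$, that maximize
\[
\sum_{j=1}^{k+1}\ \sum_{b\in K_j}\big(w(b)-j\theta\big)
\]
subject to the conditions that each $K_j^\inn$ is independent and that $K^\out$ is independent over $A$.

This is a weighted matroid intersection problem on $X\times\{1,\dots,k+1\}$. The \emph{inner} matroid is the direct sum of $k+1$ copies of $\cM$ restricted to $X^\inn$. In the \emph{outer} matroid, $(e,j)$ is a parallel copy of $e^\out$ in $\cM/A$. Let $Z=\cl(A\cup K^\out)$.

\begin{lemma}\label{lem:prices}
There are prices $\pi\colon X\to\mathbb{R}$ with $\pi\ge0$ on $K$ such that the following holds for $y=w-\pi$ and every $x\in X\setminus K$.
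\begin{enumerate}
\item[(a)] If $x^\out\notin Z$, then $\pi(x)\le0$.
\item[(b)] If $b\in K$ and $x^\out\notin\cl(A\cup(K-b)^\out)$, then $\pi(x)\le\pi(b)$.
\item[(c)] If $1\le j\le k+1$ and $y(x)>j\theta$, then $x^\inn\in\cl\{b^\inn\mid b\in K_j,\ y(b)\ge y(x)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a weight splitting $c_\inn+c_\out$ for the optimal solution. Let $\pi(b)=c_\out(b,j)$ for $b\in K_j$, and let $\pi(x)=\max_jc_\out(x,j)$ for $x\notin K$. Optimality in the outer matroid gives $\pi\ge0$ on $K$, as well as (a) and (b). Moreover, $c_\inn(b,j)=y(b)-j\theta$ for $b\in K_j$, and $c_\inn(x,j)\ge y(x)-j\theta$ for $x\notin K$. So optimality in the $j$-th summand of the inner matroid gives (c).
\end{proof}

\begin{lemma}\label{lem:size}
We have $|H|+|K|\le3\mu/\theta+k$.
\end{lemma}

\begin{proof}
Let $|F|\le k$ and $\opt(F)=\mu$. As $H\setminus F$ is a solution, $|H\setminus F|\le2\mu/\theta$. Scan the pairs of $K\setminus F$ from layer $k+1$ down to layer $1$, and put a pair into a set $B$ whenever $B^\inn$ stays independent. Then $B$ is a solution, because $B^\inn\subseteq A$ and $B^\out$ is independent over $A$. Since $K_j^\inn$ is independent, $B$ contains at least $|K_j\setminus F|$ pairs from the layers $j,\dots,k+1$. By optimality, each pair in layer $i$ has weight at least $i\theta$. Summing over $j$ gives $\mu\ge w(B)\ge\theta|K\setminus F|$. The claim follows because $H$ and $K$ are disjoint.
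\end{proof}

\paragraph{The first-stage solution.}
Extend the independent set $V(H)\cup K^\out$ to a basis, using points of $V(L)$. Exactly $|K|$ points of $V(L)$ are left out. Let $S$ be the set of pairs of $L$ that have both points in this basis. Then
\begin{equation}\label{eq:S}
K^\out\cup V(S)\text{ is independent over }A,\qquad\text{and}\qquad|M\setminus S|\le|H|+|K|.
\end{equation}

\subsection{The Recourse}\label{sec:repair}

\begin{lemma}\label{lem:repair}
Let $w'$ be a scenario, and let $F$ be the set on which it differs from $w$. Let $N\subseteq E\setminus L$ be a solution such that $V(N\cup L)$ has nullity $d$. Then there is a solution $Y\supseteq S$ with
\[
w'(Y)\ge w'(N)+w'(L)-\theta\,(d+|F\cap K|).
\]
\end{lemma}

\begin{proof}
A \emph{state} consists of a set $Y$ with $S\subseteq Y\subseteq E$ and a set $P\subseteq X\setminus(K\cup Y)$ such that $I=V(Y)\cup P^\inn$ is independent. The pairs in $P$ have lost their outer point and wait for a replacement. The \emph{potential} of the state is
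\[
\Phi=w'(Y)+\sum_{x\in P}\big(y(x)-\theta\big).
\]

\emph{The initial state.}
By~\eqref{eq:S}, the set $V(S)$ is independent over $Z$, so $(V(N)\cap Z)\cup V(S)$ is independent. Extend it to a maximal independent subset $B$ of $V(N\cup L)$, and let $Y$ be the set of pairs contained in $B$. At most $d$ pairs $x\in N\cup L$ are missing from $Y$. If such a pair is not in $X$, then it is light or has no point in $A$, so $w(x)\le\theta$ by~\eqref{eq:cover}. If it is in $X$, then $x^\inn\in B$ and $x^\out\notin Z$. In this case $x\notin K$, and $y(x)\ge w(x)$ by Lemma~\ref{lem:prices}(a); we put $x$ into $P$. Each missing pair costs at most $\theta$. Hence $\Phi\ge w'(N)+w'(L)-\theta d$.

\emph{An exchange step.}
Suppose that there are $x\in P$ and $b\in K\setminus F$ with
\begin{equation}\label{eq:step}
y(b)\ge y(x)\qquad\text{and}\qquad b^\inn\notin\cl(I-x^\inn).
\end{equation}
Then $b\notin Y$, and $J=I-x^\inn+b^\inn$ is independent. We remove $x$ from $P$ and add $b$ to $Y$. Since $w'(b)=w(b)=y(b)+\pi(b)$, this increases $\Phi$ by at least $\pi(b)+\theta\ge\theta$. If $J+b^\out$ is independent, we have a new state.

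Otherwise, $J+b^\out$ contains a unique circuit, and $b^\out$ lies on it. By~\eqref{eq:S}, the point $b^\out$ is not in the flat $C=\cl(A\cup(K-b)^\out\cup V(S))$. So the circuit contains another point $z\notin C$. This point belongs to a pair $g\in Y\setminus(S\cup K)$, and $J+b^\out-z$ is independent. We remove $g$ from $Y$ and distinguish two cases.
\begin{itemize}
\item If $g\notin X$, then $g$ has no point in $A$, because $z\notin A$. By~\eqref{eq:cover}, the removal costs at most $\theta$.
\item If $g\in X$, then $z=g^\out$, and $\pi(g)\le\pi(b)$ by Lemma~\ref{lem:prices}(b). We add $g$ to $P$. The total cost is $w'(g)-y(g)+\theta\le\pi(g)+\theta\le\pi(b)+\theta$.
\end{itemize}
In all cases we reach a state whose potential is no smaller and in which $|Y\cap K|$ is larger. Hence, after finitely many steps, no $x$ and $b$ satisfy~\eqref{eq:step}.

\emph{The final state.}
For $1\le j\le k+1$, let $P_j=\{x\in P\mid y(x)>j\theta\}$. We claim that $|P_j|\le|K_j\cap F|$. Write $P_j=\{x_1,\dots,x_m\}$ with $y(x_1)\ge\dots\ge y(x_m)$, and let $I_0=I\setminus P_j^\inn$. Consider a pair $b\in K_j\setminus F$ with $y(b)\ge y(x_i)$. As~\eqref{eq:step} fails, $b^\inn\in\cl(I-x_h^\inn)$ for all $h\ge i$. Since $I$ is independent, this means that $b^\inn\in\cl(I_0\cup\{x_1^\inn,\dots,x_{i-1}^\inn\})$. By Lemma~\ref{lem:prices}(c) and induction on $i$, every $x_i^\inn$ lies in $\cl(I_0\cup(K_j\cap F)^\inn)$. Comparing ranks gives $|I_0|+m\le|I_0|+|K_j\cap F|$, as claimed.

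The sets $P_j$ are nested, the layers are disjoint, and $|F|\le k$. Thus $P_{k+1}=\emptyset$, and therefore
\[
\sum_{x\in P}\big(y(x)-\theta\big)\le\theta\sum_{j}|P_j|\le\theta\,|F\cap K|.
\]
So $w'(Y)\ge\Phi-\theta|F\cap K|$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n$ be the number of pairs before the pairs of weight zero were added, and let $\omega$ be the $(k+1)$-st largest weight, or zero if $n\le k$. If $\ell\ge n$ or $\omega=0$, then $S=\emptyset$ allows us to reach $\nu(w')$. So assume otherwise. We have $\omega\le\mu\le n\omega$.

Let $\lambda=\ell-k$ and $\eta=3\omega/(\lambda(\lambda+1))$. We construct $H$, $K$ and $S$ for $\theta=\eta,2\eta,\dots$, and we stop as soon as $|H|+|K|\le\ell$. By Lemma~\ref{lem:size}, this condition holds whenever $\theta>3\mu/(\lambda+1)$. The interval $(3\mu/(\lambda+1),\,3\mu/\lambda]$ has length at least $\eta$. Hence we stop after at most $(\lambda+1)n$ rounds, with $\theta\le3\mu/(\ell-k)$.

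Given a scenario $w'$, let $R$ be a solution of maximum $w'$-weight in $\cM/V(S)$. Since $V(M)$ is a basis, this matroid has rank $2|M\setminus S|$. By~\eqref{eq:S}, we get $|R|\le\ell$.

It remains to bound the weight. Let $F$ be the set on which $w'$ differs from $w$. For the analysis, add for each $f\in F\setminus L$ a parallel copy of weight $w'(f)$. Then $M$ is still optimal, and some solution of weight at least $\nu(w')$ avoids $F\setminus L$. We apply Lemma~\ref{lem:local} to $F\setminus L$ and replace the copies by their originals. This gives a solution $N\subseteq E\setminus L$ such that $w'(N)+w(L)\ge\nu(w')$ and $V(N\cup L)$ has nullity at most $2|F\cap H|$. Moreover, $w'(L)\ge w(L)-\theta|F\cap L|$. Since $H$, $K$ and $L$ are disjoint, Lemma~\ref{lem:repair} yields
\[
w'(S\cup R)\ge\nu(w')-\theta\big(|F\cap L|+2|F\cap H|+|F\cap K|\big)\ge\nu(w')-2k\theta\ge\nu(w')-\frac{6k}{\ell-k}\,\mu.\qedhere
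\]
\end{proof}

\subsection{An Approximation Scheme for Constant $k$}\label{sec:ptas}

\begin{theorem}\label{thm:ptas}
For all fixed $k$ and $\eps\in(0,1)$, there is a polynomial-time $(1-\eps)$-approximation algorithm for \textsc{$(k,\ell)$-Robust Matroid Parity}, where $\ell$ is part of the input.
\end{theorem}

\begin{proof}
If $\ell\ge7k/\eps$, we use Corollary~\ref{cor:main}. Otherwise $\ell$ is bounded, and $\rob(S)$ can be evaluated by enumeration. Define the constants
\[
t_1=k+\lceil2k/\eps\rceil,\qquad q=\ell\sum_{i=0}^k(t_1+\ell)^i,\qquad t_2=t_1+\lceil4q/\eps\rceil.
\]
We try all solutions with at most $t_2$ pairs. In addition, we try all solutions $T$ with exactly $t_2$ pairs together with all sets $Q$ of at most $q$ pairs. For each such choice, we compute a maximum-weight solution $S'$ of $\cM/V(T\cup Q)$ among the remaining pairs that are no heavier than the lightest pair of $T$, and we try $T\cup S'$. We return the best candidate.

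Let $S^\star$ be an optimal first-stage solution, sorted by non-increasing weight. We may assume that $|S^\star|>t_2$. For $t>k$, the $t$-th pair of $S^\star$ has weight at most $\OPT/(t-k)$. Let $T_1$ and $T$ consist of the first $t_1$ and $t_2$ pairs. We build a tree of deletion sets with root $\emptyset$. For a node $G$, let $R_G\subseteq E\setminus(S^\star\cup G)$ be an optimal recourse for $S^\star$ after the deletion of $G$. If $|G|<k$, the children of $G$ are the sets $G+e$ with $e\in(T_1\cup R_G)\setminus G$. Let $Q$ be the union of all $R_G$. Then $|Q|\le q$.

Consider the candidate $S=T\cup S'$ for this choice. After dropping at most $2q$ pairs, $S^\star\setminus T$ becomes a solution of $\cM/V(T\cup Q)$. Hence $w(S')\ge w(S^\star\setminus T)-\eps\OPT/2$. Given $F$ with $|F|\le k$, we descend in the tree to a node $G\subseteq F$ with $F\cap(T_1\cup R_G)\subseteq G$. The set $(T\setminus G)\cup R_G$ is a solution inside $T\cup Q$, and $G\subseteq T_1\cup Q$. So $(S\setminus G)\cup R_G$ is a solution, and its weight is at least $(1-\eps/2)\OPT$. It meets $F$ only in $S\setminus T_1$. Deleting $F$ therefore costs at most $k\OPT/(t_1-k)\le\eps\OPT/2$.
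\end{proof}

\section{Robust Bipartite Matching}

We show that the rate $k/\ell$ cannot be improved, even for unweighted bipartite matching. This problem is of both intersection type and linear type.

\begin{proposition}\label{prop:price}
For all $k,\ell\ge1$, the price of commitment of bipartite matching is at least $1+k/(10\ell)$, even for unit weights.
\end{proposition}

\begin{proof}
If $k\le2\ell$, take $n=\ell+2k$ disjoint $4$-cycles. Suppose that $S$ contains two edges in at least $k$ of the cycles. Deleting one edge of $S$ in each of $k$ such cycles gives $\val(S,F)\le2n-k$ and $\opt(F)=2n$. Otherwise $|S|<n+k$, and $\val(S,\emptyset)<n+k+\ell=2n-k$. So the price is at least $1+k/(2n)\ge1+k/(10\ell)$.

If $k>2\ell$, take $k$ disjoint paths with two edges each, and let $F=S$. Then $\val(S,F)\le\ell$ and $\opt(F)=k$. So the price is at least $k/\ell\ge1+k/(2\ell)$.
\end{proof}

\begin{theorem}\label{thm:hard}
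There is a constant $c>0$ such that the following holds for every integer $\rho\ge1$. Unless $\mathrm{P}=\mathrm{NP}$, there is no polynomial-time $(1-c/\rho)$-approximation algorithm for unweighted \textsc{Robust Bipartite Matching} on the instances with $\ell=\rho k$.
\end{theorem}

\begin{proof}
We use the graph from the NP-hardness proof in~\cite{HMMP}, and show that it preserves a gap. Consider formulas with $m$ clauses in which each clause has three distinct variables and each variable occurs in five clauses. For some $\delta>0$, it is NP-hard to distinguish satisfiable formulas of this kind from those in which every assignment violates at least $\delta m$ clauses~\cite{Fei}.

The graph has a vertex for each literal. For each variable $x_i$, it has a vertex $b_i$ adjacent to the two literals of $x_i$. For each clause, it has a vertex $c_j$ adjacent to the three literals of the clause and to a private vertex $z_j$. The vertices $b_i$ and $c_j$ form one side $U$ of the bipartition, of size $s=8m/5$. Let $k=\lfloor\delta m/(12\rho)\rfloor$ and $\ell=\rho k$. For large $m$, we have $\delta m/24\le\ell\le\delta m/12$.

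Suppose that the formula has a satisfying assignment. Let $S$ contain all edges $c_jz_j$ and match each $b_i$ to its false literal. To each edge of $S$ we assign a backup edge that joins its end in $U$ to a true literal. We group the edges of $S$ by this literal, so each group has at most six edges. Suppose that $t\ge1$ edges of a group are deleted. If one of their backups survives, we add it and lose $t-1\le5t/6$. Otherwise we lose $t$, and the adversary has spent $2t$ deletions on this group. We add at most $k\le\ell$ edges in total. Hence $\OPT\ge s-5k/6$.

Now let $S$ be any matching with $\rob(S)>s-k$. Then $|S|>s-k-\ell$, so $S$ leaves fewer than $2\ell$ vertices of $U$ exposed. Define an assignment in which the literal matched to $b_i$ is false, with an arbitrary value if $b_i$ is exposed. At most $10\ell$ clauses contain a variable whose vertex $b_i$ is exposed. If $k$ other clauses were violated, the adversary could delete their edges $c_jz_j$. All remaining neighbors of these vertices $c_j$ are covered by surviving edges of $S$, so the value would be at most $s-k$. Hence the assignment violates fewer than $11\ell<\delta m$ clauses.

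Let $c=\delta/240$. Then $cs/\rho\le k/6$, and so $(1-c/\rho)(s-5k/6)>s-k$. On a satisfiable formula, a $(1-c/\rho)$-approximation would therefore yield an assignment that violates fewer than $\delta m$ clauses.
\end{proof}

\section{Robust Optimization over Extendible Systems}\label{sec:extendible}

A \emph{minor} of a system $(E,\cF)$ is a system of the form $(E',\{Y\subseteq E'\mid Y\cup C\in\cF\})$, where $C\in\cF$ and $E'\subseteq E\setminus C$. Following Mestre~\cite{Mes}, a system is \emph{$p$-extendible} if, for all $C\subseteq Y\in\cF$ and $x\notin Y$ with $C+x\in\cF$, there is a set $D\subseteq Y\setminus C$ with $|D|\le p$ and $(Y\setminus D)+x\in\cF$. Matroids are exactly the $1$-extendible systems, and the intersection of $p$ matroids is $p$-extendible~\cite{Mes}.

The \emph{$n$-star} is the system of stable sets of the graph $K_{1,n}$. A system is $p$-extendible if and only if it has no $(p+1)$-star as a minor. Indeed, such a minor violates the definition. Conversely, if an inclusion-wise minimal set $D$ as above has more than $p$ elements, then contracting $Y\setminus D$ leaves a star with center $x$ and leaves $D$.

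\begin{theorem}\label{thm:dichotomy}
Let $\mathcal{C}$ be a class of independence systems that is closed under minors.
\begin{enumerate}
\item[(a)] If all systems in $\mathcal{C}$ are $p$-extendible, then for every $\eps\in(0,1)$ there is a constant $\gamma=\gamma(p,\eps)$ such that every weighted system in $\mathcal{C}$ has a $(1-\eps)$-competitive solution whenever $\ell\ge\gamma^k$.
\item[(b)] If there is no such $p$, then the price of commitment of $\mathcal{C}$ is infinite for all $k,\ell\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (b), note that $\mathcal{C}$ contains all stars. Give the $n$ leaves weight $1$ and the center weight $n^2$. If $S$ contains a leaf, the ratio for $F=\emptyset$ is at most $1/n$. Otherwise, deleting the center gives a ratio of at most $\ell/n$.

For (a), we first note that a solution $J$ can be \emph{merged} into a solution $Y$ by inserting its elements one at a time. This gives a set $D$ with $Y\cap J\subseteq D\subseteq Y$ and $|D|\le p|J|$ such that $(Y\setminus D)\cup J$ is a solution. For a set $Y$, let $Y[a]$ consist of its $a$ heaviest elements, or of all of them if $|Y|\le a$; ties are broken by a fixed order. Let $M$ be a maximum-weight solution, and define
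\[
t=\lceil5/\eps\rceil,\qquad a_i=2k(2pt)^i,\qquad r=a_t.
\]
A \emph{patch} is a pair $(D,J)$ with $M[a_1]\subseteq D\subseteq M$, $|D|\le2r$ and $|J|\le r$ such that $(M\setminus D)\cup J$ is a solution. Its weight is the weight of this solution.

Let $|F|\le k$, and let $N$ be a solution that avoids $F$ and has weight $\nu=\opt(F)$. We claim that some patch with $J\cap F=\emptyset$ has weight at least $(1-4/t)\nu$. We have $w(M\setminus M[k])\le w(M\setminus F)\le\nu$. Thus, for $b\ge2k$, the elements of $M\setminus M[b]$ have weight at most $2\nu/b$, and those of $N\setminus N[b]$ have weight at most $\nu/b$. By averaging, there is an index $0\le i<t$ such that $a=a_i$ and $b=a_{i+1}$ satisfy
\[
w(M[b]\setminus M[a])+w(N[b]\setminus N[a])\le2\nu/t.
\]
Merging $M[a]$ into $N\setminus N[b]$ costs at most $pa\nu/b\le\nu/t$. By the optimality of $M$, we get $w(M\setminus M[a])\ge w(N\setminus N[b])-\nu/t$. Merging $N[a]$ into $M\setminus M[b]$ gives a patch with $J=N[a]$ and weight at least $w(N[a])+w(M\setminus M[b])-\nu/t$. These three inequalities prove the claim.

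Order all patches by non-increasing weight. Each set $F$ with $|F|\le k$ selects the first patch with $J\cap F=\emptyset$. Let $(D_1,J_1),\dots,(D_m,J_m)$ be the selected patches in this order, and let $F_i$ be a set that selects the $i$-th one. Then $J_i\cap F_i=\emptyset$ for all $i$, and $J_i\cap F_j\ne\emptyset$ for $i<j$. By the skew Bollob\'as theorem~\cite{Frankl}, such a sequence with $|J_i|\le r$ and $|F_i|\le k$ has length $m\le\binom{r+k}{k}$.

Let $S=M\setminus(D_1\cup\dots\cup D_m)$. If $F$ selects the $i$-th patch, we augment $S\setminus F$ to the solution $((M\setminus D_i)\cup J_i)\setminus F$. Removing $F$ costs at most $2k\nu/a_1\le\nu/t$, so the weight is at least $(1-\eps)\nu$. The recourse has size at most $(2m+1)r$. Since $r/k$ depends only on $p$ and $\eps$, this is at most $\gamma^k$ for a suitable constant $\gamma$.
\end{proof}

If removals were allowed, then starting from $M$ and applying one patch would change only $O(k)$ elements. The following lower bounds are thus due to commitment.

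\begin{theorem}\label{thm:lower}
Each of the following statements holds for infinitely many $k$.
\begin{enumerate}
\item[(a)] There is a weighted $2$-extendible system that has no $\frac56$-competitive solution for $\ell\le e^{k/224}$.
\item[(b)] There is a weighted intersection of three partition matroids that has no $\frac56$-competitive solution for $\ell\le k^{1+c/\log\log k}$, where $c>0$ is an absolute constant.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $m$ be large and $U=\{1,\dots,4m\}\times\{1,\dots,8\}$. We view a word of length $4m$ over eight letters as a subset of $U$. Let $\cP$ be a maximal family of words that pairwise share at most $m$ elements. By Hoeffding's inequality, a random word shares more than $m$ elements with a given word with probability at most $e^{-m/8}$. Hence $t=|\cP|\ge e^{m/8}$. The ground set consists of $U$ and of a set $\Lambda_P$ of $m$ new \emph{light} elements for each $P\in\cP$. The elements of $U$ have weight $1$, and the light elements have weight $1/t$.

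For a set $Y$, let $h(Y)=|Y\cap U|$. We say that $Y$ is \emph{close} to $P$ if $h(Y)+|(Y\cap U)\setminus P|\le4m$. The set $Y$ is a solution if $h(Y)\le3m$, or if $Y$ is close to some $P\in\cP$ with $h(Y)+|Y\cap\Lambda_P|\le4m$. This system is downward-closed. A set with $h(Y)>3m$ is close to at most one word, since two such words share at least $3h(Y)-8m>m$ elements.

Suppose that there is a $3$-star minor. That is, $C+x$ and $C+y_1+y_2+y_3$ are solutions, but no $C+x+y_i$ is. We may assume that $y_1$ and $y_2$ are both in $U$ or both light. In the first case, replacing $y_1$ and $y_2$ by $x$ increases none of the left-hand sides above, so $C+x+y_3$ is a solution, a contradiction. In the second case, $h(C+x)>3m$, and $C+x$ is close to a unique word $P$. Since neither $y_1$ nor $y_2$ can be added, both lie in $\Lambda_P$ and $h(C+x)+|(C+x)\cap\Lambda_P|=4m$. So $Y=C+y_1+y_2$ is close to $P$ and satisfies $h(Y)+|Y\cap\Lambda_P|>4m$. This implies $h(Y)>3m$, so $Y$ is close to no other word and is not a solution, again a contradiction. Hence the system is $2$-extendible.

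Let $k=28m$ and $\ell\le e^{k/224}\le t$. Given $S$, choose $P$ to maximize $s=|S\cap\Lambda_P|$, and delete $F=U\setminus P$. The light elements of $S$ weigh at most $s$ in total. Every second-stage solution $Y$ is close to $P$, so $h(Y)\le\max\{3m,4m-s\}=4m-s$. Thus $\val(S,F)\le4m+1$. On the other hand, $P$ together with all light elements outside $\Lambda_P$ is a solution of weight $5m-m/t$. The ratio tends to $4/5$.

(b) For infinitely many $n$, there is a bipartite graph with $n$ vertices on each side whose edges can be partitioned into $t=n^{\Omega(1/\log\log n)}$ induced matchings $M_1,\dots,M_t$ of size $r=\lceil2n/5\rceil$; see~\cite{GKK}, which builds on~\cite{FLNRRS}. We construct an instance of three-dimensional matching, where each $*$ stands for a new coordinate value. For each edge $uv$, there are an \emph{edge triple} $(u,v,z_{uv})$ of weight $1$ and a \emph{light triple} $(*,*,z_{uv})$ of weight $1/t$. For each vertex, there is a \emph{vertex triple} $(u,*,*)$ or $(*,v,*)$ of weight $1$.

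Let $k=2r$ and $\ell\le nt/20$. Given $S$, choose $i$ to maximize the number $s$ of light triples in $S$ that belong to edges of $M_i$. The light triples of $S$ weigh at most $s$ in total. Let $F$ consist of the vertex triples of the $2r$ vertices covered by $M_i$. Since $M_i$ is induced, every remaining triple of weight $1$ is an edge triple of $M_i$ or uses one of the other $2n-2r$ vertices. Moreover, $S$ blocks $s$ edge triples of $M_i$. Hence
\[
\val(S,F)\le(2n-2r)+(r-s)+s+\ell/t\le1.65\,n.
\]
The edge triples of $M_i$, the surviving vertex triples, and the light triples of the other matchings form a solution of weight $2n-r/t$. For large $n$, the ratio is below $5/6$.
\end{proof}

\section{Robust Interval Scheduling}

In interval scheduling, the solutions are the sets of pairwise disjoint intervals. This class contains all stars, so its price of commitment is infinite. We show that the exact algorithm of~\cite{HMMP} for one failure does not extend to two failures, unless $\mathrm{P}=\mathrm{NP}$.

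\begin{theorem}\label{thm:interval}
For all fixed $k\ge2$ and $\ell\ge1$, \textsc{$(k,\ell)$-Robust Interval Scheduling} is strongly NP-hard.
\end{theorem}

\begin{proof}
We reduce from job interval selection, which is NP-complete~\cite{NH,Spi}. Here each job has a list of \emph{options} $[\alpha,\beta)$, and we must select one option per job such that the selected options are pairwise disjoint. We take $\ell+1$ translated copies of the instance that do not overlap. We may assume that all endpoints lie in $\{1,\dots,T\}$ for a polynomially bounded $T$ and, by repeating options, that every job has exactly $g\ge2$ options. Let $Q=2g(g+2)$, $B=4gT$ and $W=gB$.

Each job receives its own \emph{block} of length $Q$ on the line, which we identify with $[0,Q)$. For its $i$-th option $[\alpha,\beta)$, we cut the block at all interior integer points congruent to $i$ modulo $g$. The pieces are the \emph{tiles} of this option. The tile of length $g$ that starts at $(2g+1)i$ is its \emph{main tile}. Distinct main tiles are disjoint. Each tile weighs $B$ times its length, except that we add $\beta$ for the main tile and subtract $\beta$ for the first tile. So the main tile weighs $W+\beta$. We also create $\ell$ \emph{backups} of equal length that partition the main tile, each of weight $(\alpha+\beta)/\ell$. Finally, we add two isolated \emph{anchors} of weight $W$ and $k-2$ isolated \emph{decoys} of weight $4W$. Scaling by $\ell$ makes all data integral.

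Consider disjoint intervals in one block. If their tiles cover the block, then they are the tiles of one option and weigh $BQ$. Otherwise they weigh at most $B(Q-1)+3gT<BQ$. Let $\Gamma$ be $BQ$ times the number of blocks. We claim that $\OPT\ge\Gamma$ if and only if there is a valid selection.

Given a valid selection, let $S$ consist of the anchors, the decoys, and the tiles of the selected options. We must show that the loss is at most $4W(k-2)+2W$. All intervals other than decoys weigh at most $2W$. So the bound holds if some decoy survives, or if at most one other interval of $S$ is deleted. In the remaining case, the adversary deletes the decoys and two further intervals of $S$, and nothing else. If neither of the two is a main tile, they weigh at most $2W$ together. Otherwise, one of them is the main tile of an option $[\alpha,\beta)$ and the other weighs at most $W+\alpha$, because the selected options are disjoint. We add the backups of this main tile, and lose at most $(W+\beta)+(W+\alpha)-(\alpha+\beta)=2W$ on these two intervals.

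Conversely, let $\rob(S)\ge\Gamma$. If the anchors and the decoys are deleted, the second-stage solution must consist of the tiles of one option in every block. Since at most $\ell$ intervals are added, there is a copy of the instance for which all these tiles belong to $S$. Suppose that two of the corresponding options $[\alpha,\beta)$ and $[\alpha',\beta')$ intersect. Let the adversary delete their main tiles and the decoys. In these two blocks, only the backups of the deleted tiles can be added. The resulting value is at most
\[
\Gamma+2W-(W+\beta)-(W+\beta')+\max\{\alpha+\beta,\alpha'+\beta'\}=\Gamma+\max\{\alpha-\beta',\alpha'-\beta\}<\Gamma,
\]
a contradiction. Hence these options form a valid selection.
\end{proof}

\section{Conclusion and Future Research}

We have shown that the price of commitment is $1+\Theta(k/\ell)$ for matching, matroid intersection and linear matroid parity, and that this guarantee can be achieved in polynomial time. Beyond these problems, extendibility decides whether near-optimal recovery is possible at all, but the required recourse can be exponential in the number of failures.

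Several questions remain. Our upper and lower bounds on the loss differ by a constant factor, and the best constant is open even for bipartite matching. For three matroids, the required recourse lies between slightly superlinear and exponential, and we do not know whether a polynomial bound holds. We also do not know whether Theorem~\ref{thm:main} holds, as an existence statement, for matroid parity in arbitrary matroids. Only Lemma~\ref{lem:local} and property~\eqref{eq:cover} use the type of the instance in the analysis. Finally, it would be interesting to find a similar theory for covering problems, where the recourse also has to restore feasibility.

\end{document}
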